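\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Additive Decompositions in Arbitrary Characteristic]
{Additive Decompositions of Multiplicative Subgroups in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a multiplicative subgroup of a finite field of characteristic $p$, other than the multiplicative group of a subfield. We show that if $\cG=\cA+\cB$ with $\#\cA,\#\cB\ge2$, then both $\#\cA$ and $\#\cB$ are within an absolute constant factor of $(\#\cG)^{1/2}$. There is no condition on the field or on the size or index of $\cG$. This sharpens both theorems of Shparlinski on subgroups and extends them to their full range. We deduce that $\cG$ is not a nontrivial sum of three sets once $\#\cG$ exceeds an absolute constant, and that it is not a nontrivial sum of two sets if $4<\#\cG\le c_0p^2$, where $c_0>0$ is absolute.
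\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ denote a finite field with $q$ elements and of characteristic $p$, and let $\cG$ be a subgroup of $\F_q^*$. A {\it nontrivial decomposition\/} of $\cG$ is a representation
$$
\cG=\cA+\cB=\{a+b~:~a\in\cA,\ b\in\cB\}
$$
in which each of $\cA,\cB\subseteq\F_q$ has at least two elements. We say that $\cG$ is {\it of subfield type\/} if $\cG\cup\{0\}$ is a field, that is, if $\#\cG+1$ is a power of $p$.

S\'ark\"ozy~\cite{Sark} conjectured that the quadratic residues modulo a large prime have no nontrivial decomposition. Shparlinski~\cite{Shp} took up the question for general proper subgroups. He proved that a nontrivial decomposition satisfies
\begin{equation}
\label{eq:Shp1}
\max\{\#\cA,\#\cB\}\ll q^{1/2}\qquad\text{if }\#\cG\ge q^{3/4+\varepsilon},
\end{equation}
with a constant depending on $\varepsilon>0$, and
\begin{equation}
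\label{eq:Shp2}
\#\cA,\ \#\cB=(\#\cG)^{1/2+o(1)}\qquad\text{if }q=p.
\end{equation}

For prime fields the problem has since been solved. Hanson and Petridis~\cite{HP} showed that $\#\cA\#\cB=\#\cG$. Kalmynin~\cite{Kal} showed that $\#\cA=\#\cB$ and proved the conjecture of S\'ark\"ozy. Rudnev and Tyrrell~\cite{RT} then showed that $\#\cG=4$; another proof is due to Cochrane, Yip and Yoo~\cite{CYY}.

These arguments start from an auxiliary polynomial which, over a general field $\F_q$, may vanish identically. Yip~\cite{Yip} has extended the method to $\F_q$ under a nonvanishing condition on a binomial coefficient. He has also excluded decompositions into three sets for sufficiently large proper subgroups of $\F_p^*$ and for some large subgroups of $\F_q^*$.

Here we treat all subgroups of all finite fields. In Theorem~\ref{thm:Main} we prove that, unless $\cG$ is of subfield type, every nontrivial decomposition satisfies
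\begin{equation}
\label{eq:Main}
(\#\cG)^{1/2}\ll\min\{\#\cA,\#\cB\}\le\max\{\#\cA,\#\cB\}\ll(\#\cG)^{1/2}.
\end{equation}
Thus in~\eqref{eq:Shp1} the condition on $\#\cG$ disappears and $q$ is replaced by $\#\cG$, while in~\eqref{eq:Shp2} both the condition $q=p$ and the term $o(1)$ disappear. The exception is necessary, since
$$
\F_q^*=\{0,1\}+\left(\F_q\setminus\{0,-1\}\right)
$$
for odd $q$. As an application, Theorem~\ref{thm:Three} settles the problem for three summands in every finite field, apart from subgroups of bounded order. Furthermore, Theorem~\ref{thm:Small} extends the classification of~\cite{RT} to all subgroups of order at most $c_0p^2$ in any field of characteristic $p$.

To prove~\eqref{eq:Main} we apply Stepanov's method to products of several shifted powers, as Shkredov and Vyugin~\cite{SV} do in prime fields, but in the determinantal form of St\"ohr and Voloch~\cite{StVo}. We do not try to show that the auxiliary function is nonzero. Instead, we show that its vanishing forces a congruence for $\#\cG$ modulo a large power $Q$ of $p$, and then express the elements $b\in\cB$ as a function of $b^Q$ of low degree. The idea of recovering an inverse of the Frobenius map from a vanishing auxiliary polynomial has been used, for a different problem, by Cochrane, Cochrane and Spencer~\cite{CCS}.

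Throughout, $n=\#\cG$ and $\K$ is the algebraic closure of $\F_q$. Note that $p\nmid n$. The notations $U\ll V$ and $U=O(V)$ both mean that $|U|/V$ is bounded. The implied constants in our theorems are absolute.

\section{Binomial Coefficients and Orders of Vanishing}

The Hasse derivatives $D^j$ are defined by $F(x+\xi)=\sum_jD^jF(x)\xi^j$. In characteristic $p$ we write
$$
(1-z)^{-n}=\sum_{j\ge0}\gamma_jz^j,\qquad \cJ=\{j~:~\gamma_j\ne0\}.
$$
Let $-n=\sum_id_ip^i$ be the $p$-adic expansion of $-n$. By the theorem of Lucas, $\cJ$ consists of the integers $\sum_ij_ip^i$ with $0\le j_i\le d_i$. In particular, $\cJ$ is infinite. For a power $P$ of $p$, let $r(P)$ be the least nonnegative residue of $-n$ modulo $P$. It is the largest element of $\cJ$ below $P$.

We call a set of nonnegative integers {\it closed\/} if, together with $j$, it contains all $i$ with $\binom ji\not\equiv0\pmod p$. The set $\cJ$ is closed.

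\begin{lem}
\label{lem:Gap}
If $i<j$ are consecutive elements of a closed set and $j>2i$, then $j$ is a power of $p$.
\end{lem}

\begin{proof}
Let $P$ be the largest power of $p$ dividing $j$. The set contains $P$ and $j-P$. If $P\ne j$, then both are at most $i$, so $j\le2i$.
\end{proof}

\begin{lem}
\label{lem:Orders}
Let $\alpha$ and $c$ be positive integers such that
\begin{equation}
\label{eq:Dense}
r(P)\ge P/c\quad\text{for all powers $P$ of $p$ with $p\le P\le\alpha$.}
\end{equation}
Let $s\in\cJ$ with $1\le s\le\alpha$, and let $z_1,\ldots,z_s$ be distinct nonzero elements of a field of characteristic $p$. If $l\ge c$ and $0\le j\le(l-c)s$, then some polynomial of degree at most $l$, over this field, in the series $(1+z_i\xi)^{-n}$ has order exactly $j$ in $\xi$. The same holds with $-n$ replaced by any integer congruent to it modulo a power of $p$ exceeding $\alpha$.
\end{lem}

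\begin{proof}
The Vandermonde matrix of $0,z_1,\ldots,z_s$ is invertible. Hence every order in $\cJ\cap[0,s]$ is attained by a polynomial of degree at most one. This depends only on the series modulo $\xi^{s+1}$, so it is unaffected by the stated change of exponent. It remains to write $j$ as a sum of $l$ elements of $\cJ\cap[0,s]$.

The sums of $c$ elements of $\cJ\cap[0,P)$ are the numbers $\sum_{p^i<P}e_ip^i$ with $0\le e_i\le cd_i$. By~\eqref{eq:Dense} and induction on $P$, they fill $[0,cr(P)]$ for all powers $P$ up to and including the first one exceeding $\alpha$. So every integer in $[0,s]$ is a sum of $c$ elements of $\cJ\cap[0,s]$. We now add $l-c$ terms equal to $0$ or $s$.
\end{proof}

\section{Two Applications of Stepanov's Method}

In this section we assume only that $\cA+\cB\subseteq\cG$, and we put $\alpha=\#\cA$ and $\beta=\#\cB$. The weights $c_a=\prod_{a'\in\cA\setminus\{a\}}(a-a')^{-1}$ satisfy
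\begin{equation}
\label{eq:Lagr}
\sum_{a\in\cA}c_aa^i=0\quad(0\le i\le\alpha-2),\qquad
\sum_{a\in\cA}c_aa^{\alpha-1}=1.
\end{equation}

The first part of the next lemma is in essence the argument of~\cite{HP}. The second part applies when that argument fails.

\begin{lem}
\label{lem:HP}
Assume that $2\le\alpha<\beta$ and $\alpha\beta\ge n$. Let $s\le\alpha<s^+$ be consecutive elements of $\cJ$. If $s=\alpha$, then $\alpha-1\in\cJ$. If $s<\alpha$, then
$$
(\alpha-s)\beta\le\alpha s^+.
$$
\end{lem}

\begin{proof}
Take the monic polynomial of degree $\alpha$ in $w$ which is congruent to $(x+w)^{n+\alpha}$ modulo $\prod_{a\in\cA}(w-a)$, and expand it in powers of $x+w$. This gives $R_j\in\K[x]$ of degree at most $n+\alpha$, with $R_0=1$, such that
\begin{equation}
\label{eq:Rj}
(x+a)^{n+\alpha}=\sum_{j=0}^{\alpha}R_j(x)(x+a)^{\alpha-j},\qquad a\in\cA.
\end{equation}
Let $b\in\cB$ and $\xi=x-b$. Since $(a+b)^n=1$, we also have $(x+a)^n=\sum_j\gamma_j\xi^j(x+a)^{-j}$ in $\K[[\xi]]$. Therefore
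\begin{equation}
\label{eq:Rloc}
\sum_{j=1}^{\alpha}\frac{R_j(x)-\gamma_j\xi^j}{(x+a)^j}
\equiv\frac{\gamma_{s^+}\xi^{s^+}}{(a+b)^{s^+}}\pmod{\xi^{s^++1}},\qquad a\in\cA.
\end{equation}
Inverting a Vandermonde matrix, we get $R_j\equiv\gamma_j\xi^j\pmod{\xi^{s^+}}$.

If $s=\alpha$, then $R_\alpha\ne0$. It has a zero of order $\alpha$ at each $b\in\cB$, and by~\eqref{eq:Rj} it vanishes on $-\cA$. Hence $\alpha\beta=n$. So $p\nmid\alpha$, and $\alpha-1\in\cJ$ because $\cJ$ is closed.

Now let $s<\alpha$. For $s<j\le\alpha$ the polynomial $R_j$ has at least $s^+\beta>n+\alpha$ zeros with multiplicity, so $R_j=0$. By~\eqref{eq:Rloc}, the vector $((a+b)^{-s^+})_{a\in\cA}$ is then a linear combination of the vectors $((a+b)^{-j})_{a\in\cA}$ with $1\le j\le s$. We multiply by $c_a(a+b)^{\alpha-1-i}$, where $0\le i<\alpha-s$, sum over $a$ and use~\eqref{eq:Lagr}. This shows that
$$
\sum_{a\in\cA}c_a(x+a)^{\alpha-1-s^+}
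$$
vanishes to order at least $\alpha-s$ at every $b\in\cB$. It is a nonzero rational function of degree at most $\alpha s^+$.
\end{proof}

Put $u_a(x)=(x+a)^{-n}$. For a polynomial $F$ over $\K(x)$ in variables $U_a$, $a\in\cA$, let $\ord F$ be the order in $\xi$ of the series obtained by substituting $U_a=u_a(x+\xi)$. The coefficients of $F$ are not shifted. We write $F(\one)$ for the value of $F$ when all $U_a=1$.

\begin{lem}
\label{lem:Det}
Let $k$ and $m$ be positive integers with
$$
m\beta>kn+km(m+1).
$$
If $\deg F\le k$ and $\ord F\ge m$, then $F(\one)=0$.
\end{lem}

\begin{proof}
A monomial of degree at most $k$ in the $u_a$ has the form $\pi^{-n}$, where $\pi$ is a product of at most $k$ factors $x+a$. Consider the following vectors, indexed by these products:
$$
y=(\pi^n)_\pi,\qquad W_j=\left(\pi^nD^j(\pi^{-n})\right)_\pi .
$$
For $b\in\cB$ their entries are regular at $b$, and $\pi(b)^{-n}=1$ gives
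\begin{equation}
\label{eq:Taylor}
y\equiv\sum_{j<m}(b-x)^jW_j\pmod{(x-b)^m}.
\end{equation}

We claim that $y$ lies in the $\K(x)$-span of $W_0,\ldots,W_{m-1}$. Otherwise, choose a basis of this span among the $W_j$, adjoin $y$, and take a nonzero maximal minor. Its size is at most $m+1$. Multiplying the row of each $\pi$ by $\pi^m$ turns it into a polynomial of degree at most $kn+km(m+1)$. The minor does not change when the right side of~\eqref{eq:Taylor} is subtracted from $y$. So it vanishes to order at least $m$ at each $b\in\cB$, which is impossible.

Let $F_\pi$ be the coefficients of $F$. The condition $\ord F\ge m$ says that $(F_\pi\pi^{-n})_\pi$ is orthogonal to $W_0,\ldots,W_{m-1}$. It is therefore orthogonal to $y$, that is, $\sum_\pi F_\pi=0$.
\end{proof}

\section{Criteria for Subfields}

From now on $\cG=\cA+\cB$ is a nontrivial decomposition.

\begin{lem}
\label{lem:Subfield}
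Let $n+N=QM$, where $Q>1$ is a power of $p$ and $1\le N\le n$. Then $\cG$ is of subfield type in each of the following cases.
\begin{itemize}
\item[(i)] We have $N\le\#\cA$ and $\#\cB>2M$.
\item[(ii)] There is $T\in\K[Z,w]$, monic of degree $N$ in $w$ and of degree at most $2M$ in $Z$, such that
\begin{equation}
\label{eq:T}
T(b^Q,w)=(w+b)^N
\end{equation}
for all $b\in\cB$ with at most $E$ exceptions, where $\#\cB>4M+E$ and $n>2NE$.
\end{itemize}
\end{lem}

\begin{proof}
For $a\in\cA$ and $b\in\cB$ we have
\begin{equation}
\label{eq:NM}
(a+b)^N=(a^Q+b^Q)^M.
\end{equation}
In case~(i), let $T$ be monic of degree $N$ in $w$, with $T(Z,a)=(Z+a^Q)^M$ for $N$ elements $a\in\cA$. Then $\deg_ZT\le M$, and~\eqref{eq:T} holds for all $b\in\cB$. So in both cases the set $\cB_0$ of $b\in\cB$ satisfying~\eqref{eq:T} has more than $2\max\{M,\deg_ZT\}$ elements.

Since $p\nmid N$, we can write the coefficient of $w^{N-1}$ in $T$ as $N\psi(Z)$. Then $\psi(b^Q)=b$ on $\cB_0$, so $e=\deg\psi\ge1$. Counting zeros in $Z$, we obtain the identities
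$$
(w+\psi)\frac{\partial T}{\partial w}=NT,\qquad T(Z,a)=(Z+a^Q)^M\quad(a\in\cA).
$$
The first shows that $w+\psi$ divides $T$. The second then gives $e\le M$ and
$$
a+\psi(Z)=\lambda(Z+a^Q)^e,\qquad a\in\cA,
$$
where $\lambda$ is the leading coefficient of $\psi$. For two distinct values of $a$ the right sides differ by a constant, so $e$ is a power of $p$. Putting $Z=b^Q$, we see that $z^{Qe-1}$ is constant on $\cA+\cB_0$.

If $\#\cA\ge N$, then the second identity shows that $\cB_0=\cB$. Otherwise $\#(\cA+\cB_0)\ge n-NE>n/2$. In either case the homomorphism $z\mapsto z^{Qe-1}$ is constant on more than half of $\cG$, so $n\mid Qe-1$. As $0<Qe-1<2n$, we get $n+1=Qe$.
\end{proof}

\begin{lem}
\label{lem:Two}
If $\#\cA=2$ and $n>4$, then $\cG$ is of subfield type.
\end{lem}

\begin{proof}
After a translation and a dilation, $\cA=\{0,1\}$ and $\cA+\cB$ is the set of roots of $x^n-\lambda$ for some $\lambda\ne0$. Put $\nu=n+1$. The polynomial
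$$
H(x)=(x+1)^\nu-x^\nu-\lambda
$$
has a multiple zero at each of the at least $n/2$ elements of $\cB$. If $H=0$, then $\nu$ is a power of $p$.

Otherwise $\#\cB=n/2$, so $p$ is odd, $p\nmid\nu$ and $H=\nu\prod_{b\in\cB}(x-b)^2$. Hence $H(x)H(x-1)=\nu^2(x^n-\lambda)^2$. With $x=1/t$ this gives
$$
(1+t)^\nu+(1-t)^\nu-(1-t^2)^\nu-1\equiv\nu^2t^2\pmod{t^{n+2}}.
$$
The coefficients of $t^4$ and $t^6$ yield
$$
\binom\nu2\frac{\nu(\nu-5)}6\equiv0\pmod p,\qquad 2\binom\nu6+\binom\nu3\equiv0\pmod p.
$$
The first congruence gives $\nu\equiv5$ modulo $p$, and modulo $9$ if $p=3$. In particular $p\ne5$. The second now reads $10\equiv0\pmod p$, which is false.
\end{proof}

\section{Unbalanced Decompositions}

We call a sequence of decompositions $\cG=\cA+\cB$ {\it unbalanced\/} if no $\cG$ is of subfield type, $\#\cA\ge3$, and $\#\cB/n^{1/2}\to\infty$. The field and its characteristic may vary. We show that no such sequence exists. In this section the symbols $O$ and $o$ refer to the sequence, and we pass to subsequences freely.

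Put
$$
\beta=\#\cB,\qquad\alpha=\max\{3,\lceil n/\beta\rceil\}.
$$
Then $\alpha\le\#\cA$, and we fix a subset $\cA_0\subseteq\cA$ with $\alpha$ elements. We have
$$
n\le\alpha\beta\le3n,\qquad\alpha=o(\beta).
$$
In particular, if $Q/\alpha\to\infty$ and $n+N=QM$ with $|N|\le Q$, then $M=o(\beta)$. If moreover $0<N=O(\alpha)$ and $E=o(\beta)$, then the inequalities $N\le n$, $\#\cB>4M+E$ and $n>2NE$ of Lemma~\ref{lem:Subfield} eventually hold.

There are two cases, according to the $p$-adic digits of $n$.

\begin{lem}
\label{lem:Dense}
No unbalanced sequence satisfies~\eqref{eq:Dense} with a fixed positive integer $c$.
\end{lem}

\begin{proof}
Let $s\le\alpha<s^+$ be consecutive elements of $\cJ$. If $s^+/\alpha\to\infty$, then $s^+$ is a power of $p$ by Lemma~\ref{lem:Gap}, and $r(s^+)=s$. This is excluded by Lemma~\ref{lem:Subfield}(i). So $s^+=O(\alpha)$. Lemma~\ref{lem:HP}, applied to $\cA_0$ and $\cB$, now shows that
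$$
s=\alpha-o(\alpha),
$$
and that there is $s_0\in\cJ$, equal to $\alpha-1$ or to $s$, with
$$
3\alpha/5\le s_0<\alpha.
$$

\smallskip
{\it A gap in the set of orders.}
We use the notation of Lemma~\ref{lem:Det} for $\cA_0$ and $\cB$. Let $\sigma_l$ be the largest value of $\ord F$ subject to $\deg F\le l$ and $F(\one)\ne0$. That lemma, with $m=\lfloor(1+\varepsilon)l\alpha\rfloor+1$ and any fixed $\varepsilon>0$, gives
\begin{equation}
\label{eq:sigma}
\sigma_l\le l\alpha+o(\alpha)
\end{equation}
for every fixed $l$. Now put
$$
k=11(c+1),\qquad m=12(c+1)\alpha,
$$
and let $\cE$ be the set of finite values of $\ord F$ with $\deg F\le k$.

Suppose that some such $F$ has order $j$ with $m<j=O(\alpha)$. Then $F(\one)=0$ by~\eqref{eq:sigma}. The polynomial $U_a-1$ also vanishes at $\one$, and it has order zero. Fix $l$ with $(l-c)s\ge j$. Multiplying these two polynomials by those of Lemma~\ref{lem:Orders}, we obtain every order in $[0,j+(l-c)s]$ from a polynomial of degree at most $k+l$ which vanishes at $\one$. None of these orders equals $\sigma_{k+l}$. Indeed, otherwise we could cancel the leading term in the series of a polynomial attaining $\sigma_{k+l}$ without changing its value at $\one$. Hence
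$$
j<\sigma_{k+l}-(l-c)s\le(k+c)\alpha+o(\alpha)<m,
$$
which is a contradiction.

An integer $j$ belongs to $\cE$ exactly when the vector $(D^j\mu)_\mu$, indexed by the monomials $\mu$ of degree at most $k$ in the $u_a$, is not in the $\K(x)$-span of the preceding vectors. Since $D^{j-i}D^i=\binom jiD^j$, it follows as in~\cite{StVo} that $\cE$ is closed. By Lemma~\ref{lem:Gap}, there is therefore a power $Q$ of $p$ with
$$
Q/\alpha\to\infty,\qquad\cE_0=\cE\cap[0,Q)\subseteq[0,m].
$$
Namely, we take the first element of $\cE$ above $m$ or, if there is none, any sufficiently large power of $p$.

Write $n+N=QM$ with $0<|N|\le Q/2$, and put $v_a=(x+a)^N$. Modulo $\xi^Q$, the series $u_a(x+\xi)$ and $v_a(x+\xi)$ differ by a nonzero factor from $\K(x)$. Furthermore, $g\otimes h\mapsto g(x)h(x+\xi)$ defines an isomorphism
$$
\K(x)\otimes_{\K(x^Q)}\K(x)\longrightarrow\K(x)[\xi]/(\xi^Q).
$$
Hence the monomials of degree at most $k$ in the $v_a$, $a\in\cA_0$, span over $\K(x^Q)$ a space of dimension
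\begin{equation}
\label{eq:rho}
\rho=\#\cE_0\le m+1.
\end{equation}
Moreover, if the monomials $\mu_1,\ldots,\mu_\rho$ form a basis of this space, then
$$
\Delta=\det(D^j\mu_i)_{1\le i\le\rho,\ j\in\cE_0}\ne0;
$$
compare with~\cite{GaVo}.

For $a\in\cA_0$, let $\cU_{a,l}$ be the $\K$-span of the monomials of degree at most $l$ in the $v_{a'}$, $a'\in\cA_0\setminus\{a\}$. By Lemma~\ref{lem:Orders}, it contains functions of every order from $0$ to $(l-c)s_0$ at $x=-a$. We distinguish four cases.

\smallskip
{\it Case 1: $|N|/\alpha\to\infty$.}
The spaces $\cU_{a,k-1}$ and $v_a\cU_{a,k-1}$ together contain
$$
2(k-1-c)s_0+2\ge m+2
$$
functions whose orders at $-a$ are distinct modulo $Q$. They are linearly independent over $\K(x^Q)$, contrary to~\eqref{eq:rho}.

\smallskip
{\it Case 2: $N=-t$, where $t\to\infty$ and $t=O(\alpha)$.}
Write $\mu_i=\pi_i^{-t}$, where $\pi_i$ is a product of at most $k$ factors $x+a$. For $j\le m$, the function $\pi_i^{m+t}D^j\mu_i$ is a polynomial of degree at most $km$. So $\Delta$ has at most $km\rho=O(\alpha^2)$ zeros in $\K$, counted with multiplicity. Let $e_a$ be the multiplicity of $-a$ as a root of $\pi_1\cdots\pi_\rho$. Since $\sum_ae_a\le k\rho=O(\alpha)$, there is $a\in\cA_0$ for which $e_a=O(1)$ and the order of $\Delta$ at $-a$ is at most $O(\alpha)$.

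Let $\mu=\sum_ih_i\mu_i$, with $h_i\in\K(x^Q)$, be any monomial of degree at most $k$. By Cramer's rule, $h_i\Delta$ is a determinant whose pole at $-a$ has order at most $(m+t)(e_a+k)=O(\alpha)$. Thus the order of $h_i$ at $-a$ exceeds $-Q$. It is a multiple of $Q$, so $h_i$ is regular at $-a$ and is constant modulo $(x+a)^Q$.

As $Q>kt$, the principal part of $\mu$ at $-a$ is therefore a $\K$-linear combination of those of the $\mu_i$, of which at most $e_a$ are nonzero. However, the functions in $v_a\cU_{a,c+1}$ have at least $\min\{t,s_0\}$ different pole orders at $-a$, and this number tends to infinity.

\smallskip
{\it Case 3: $N=-t$, where $0<t=O(1)$.}
Here $M\ge1$. For two distinct $a,a'\in\cA_0$, the curves
$$
(x+a)^t(Z+a^Q)^M=1,\qquad(x+a')^t(Z+a'^Q)^M=1
$$
contain all the points $(b,b^Q)$, $b\in\cB$. They have no common component. Indeed, $x$ would be nonconstant on it. At a place where $x=-a$, the first equation would force a pole of $Z$, which the second forbids. So B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$ gives $\beta\le2tM=o(\beta)$, which is impossible.

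\smallskip
{\it Case 4: $0<N=O(\alpha)$.}
Fix $h$ with $(h-c)s_0\ge N$ and put $l=2h+1$. Let $\cL$ be the $\K$-span of the monomials of degree at most $l$ in the $v_a$. It consists of polynomials of degree at most $lN$. Its subspaces $v_a^i\cU_{a,h}$, $0\le i\le h$, provide every order from $0$ to $(h+1)N$ at $-a$. Thus $2\dim\cL>(l+1)N+1$, and so
$$
\cL\cap x^i\cL\ne\{0\},\qquad1\le i\le N.
$$
By~\eqref{eq:NM}, each element of $\cL$ agrees on $\cB$ with a polynomial in $b^Q$ of degree at most $lM$. Hence there are $\psi_i\in\K(Z)$ of degree at most $lM$ such that $b^i=\psi_i(b^Q)$ for all but at most $lN$ elements $b\in\cB$.

Since $M+N=o(\beta)$, counting zeros gives $\psi_{i+1}=\psi_1\psi_i$ for $1\le i<N$. Therefore $N\deg\psi_1\le lM$. Counting zeros again, we get $(a+\psi_1)^N=(Z+a^Q)^M$, so $\psi_1$ is a polynomial of degree $M/N$. Now Lemma~\ref{lem:Subfield}(ii) with $T=(w+\psi_1)^N$ gives a contradiction.
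\end{proof}

\begin{lem}
\label{lem:Sparse}
No unbalanced sequence admits powers $P$ of $p$ with $p\le P\le\alpha$ and $r(P)=o(P)$.
\end{lem}

\begin{proof}
Put $r=r(P)\ge1$. Choose $\omega\to\infty$ so slowly that $\omega r=o(P)$ and $\omega\alpha=o(\beta)$. Define integers $m$ and $h$ by
$$
Pm<\alpha\le P(m+1),\qquad h=\lfloor\omega\alpha/P\rfloor.
$$

\smallskip
{\it An auxiliary curve.}
Let $\cI$ be the space of polynomials in $\K[w,Y]$ of bidegree at most $(r+1,h)$ which vanish at the points $(a,a^P)$, $a\in\cA_0$. We claim that there is an irreducible polynomial $\Gamma$, of bidegree at most $(r+1,h)$ and involving both variables, which divides every element of $\cI$.

If $\cI=\{0\}$, we take $\Gamma=w-Y$. Otherwise, if the claim fails, the greatest common divisor of $\cI$ is a product of polynomials in one variable. It vanishes at no more than $r+1+h$ of our points. After division by it, the space contains two coprime polynomials, and these have at most $2(r+1)h$ common zeros. Both numbers are $o(\alpha)$, which proves the claim.

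Since $r+1<P$, the polynomial $\Gamma(x,x^P)$ is nonzero. Its degree is $o(\beta)$, so
\begin{equation}
\label{eq:Off}
\Gamma(-b,-b^P)\ne0\quad\text{for all but $o(\beta)$ elements $b\in\cB$.}
\end{equation}

\smallskip
{\it A congruence for $n$.}
Put $M_0=(n+r)/P+m$. For $a\in\cA$, $b\in\cB$ and $0\le j\le m$ we have
\begin{equation}
\label{eq:M0}
(a^P+b^P)^{M_0-j}=(a+b)^r(a^P+b^P)^{m-j}.
\end{equation}
Let $(\lambda_a)_{a\in\cA_0}$ be orthogonal to the vectors $(a^{i+Pj})_{a\in\cA_0}$ with $0\le i\le r$ and $0\le j\le m$. Then $\sum_a\lambda_a(X+a^P)^{M_0}$ has degree less than
$$
M_0-m=\lceil n/P\rceil\le(m+1)\beta.
$$
By~\eqref{eq:M0} it vanishes to order at least $m+1$ at every $b^P$, so it is zero. By duality, there is $R\in\K[X,w,Y]$, of bidegree at most $(r,m)$ in $(w,Y)$, with
$$
R(X,a,a^P)=(X+a^P)^{M_0},\qquad a\in\cA_0.
$$

Let $\Theta=R/(X+Y)^{M_0}$. For $1\le j\le h-m$, the expression $(X+Y)^{M_0+j}D_X^j\Theta$ is a polynomial in $X$ with coefficients in $\cI$. So $D_X^j\Theta=0$ over the fraction field of the domain $\cO=\K[w,Y]/(\Gamma)$. If $\Theta$ is nonzero over this field, then its order $e$ at $X=-Y$ satisfies $\binom ej\equiv0\pmod p$ for these $j$. Thus $e$ is divisible by the least power $P_1$ of $p$ exceeding $h-m$. In any case $(X+Y)^\mu$ divides $R$ in $\cO[X]$, where $\mu$ is the least nonnegative residue of $M_0$ modulo $P_1$.

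By~\eqref{eq:M0} we have $R(b^P,w,Y)=(w+b)^r(Y+b^P)^m$ in $\cO$. If $\mu>m$, then $Y+b^P$ divides $(w+b)^r$ in $\cO$, so every root of $\Gamma(w,-b^P)$ equals $-b$. A root exists for all but at most $h$ values of $b$, and this contradicts~\eqref{eq:Off}. Hence $\mu\le m$, and we obtain $n+N=QM$ with
$$
N=r+P(m-\mu),\qquad Q=PP_1,\qquad M=(M_0-\mu)/P_1.
$$
Here $Q\ge(\omega-2)\alpha$, so $M=o(\beta)$. Lemma~\ref{lem:Subfield}(i) excludes $N\le\alpha$. We are left with
$$
N=Pm+r,\qquad m\ge1,\qquad1\le d=N-\alpha\le r-1.
$$
In this case we construct a polynomial as in Lemma~\ref{lem:Subfield}(ii).

\smallskip
{\it Recovering $b$ from $b^Q$.}
By putting $Y=w^P$, we identify polynomials in $w$ with polynomials in $(w,Y)$ of degree less than $P$ in $w$. A prime denotes the derivative in $w$. Let $f(w)=\prod_{a\in\cA_0}(w-a)$.

Let $T_0(Z,w)$ be the polynomial of degree at most $M$ in $Z$ which satisfies~\eqref{eq:T} for $M+1$ chosen elements of $\cB$. It is monic of degree $N$ in $w$ and has bidegree at most $(r,m)$ in $(w,Y)$. By~\eqref{eq:NM}, $T_0(Z,a)=(Z+a^Q)^M$ for $a\in\cA_0$. So for every $b\in\cB$,
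$$
(w+b)^N=T_0(b^Q,w)+f(w)S_b(w),\qquad\deg S_b<d.
$$
Differentiating at $a\in\cA_0$, and then multiplying by $a+b$, we get
\begin{align}
N(a+b)^{N-1}-T_0'(b^Q,a)&=f'(a)S_b(a),\label{eq:D1}\\
NT_0(b^Q,a)-(a+b)T_0'(b^Q,a)&=f'(a)(a+b)S_b(a).\label{eq:D2}
\end{align}
Let $\cV$ be the space of vectors $(f'(a)S(a))_{a\in\cA_0}$ with $\deg S\le d$. We claim that $((a+b_0)^{N-1})_a\notin\cV$ for some $b_0\in\cB$.

Suppose not. Since $\beta>N$ and $r<P$, comparing coefficients of the powers of $b$ shows that $\cV$ contains $((a+x)^{r-1}(a^P+y)^m)_a$ for all $x,y\in\K$. Take $y=-a_0^P$ with $a_0\in\cA_0$, and let $V_0$ and $V_1$ be the polynomials of degree at most $d$ which correspond to $x=0$ and $x=1$. The equality $(w+1)^{r-1}V_0=w^{r-1}V_1$ holds on $\cA_0$, and hence identically, as $2r<\alpha$. Since $d\le r-1$, we get $V_x=\lambda(w+x)^{r-1}$ for $x=0,1$ with a constant $\lambda$. So $(a^P-a_0^P)^m=\lambda f'(a)$ on $\cA_0$. Taking $a=a_0$ gives $\lambda=0$, and any other $a$ gives a contradiction.

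Choose a linear functional which vanishes on $\cV$ but not on $((a+b_0)^{N-1})_a$, and apply it to~\eqref{eq:D2}. We obtain $\theta_0(b^Q)b=\theta_1(b^Q)$ with $\theta_0,\theta_1\in\K[Z]$ of degree at most $M$. By~\eqref{eq:D1}, $\theta_0(b_0^Q)\ne0$. Put $\psi=\theta_1/\theta_0$ and
$$
\cB_0=\{b\in\cB~:~\theta_0(b^Q)\ne0\}.
$$
Then $\psi(b^Q)=b$ on $\cB_0$, and $\#\cB_0\ge\beta-M$. Thus an identity of degree $O(M)$ in $Z$ holds as soon as it holds at $Z=b^Q$ for all $b\in\cB_0$.

\smallskip
{\it The polynomial $T$.}
Interpolating~\eqref{eq:D2} at $d+1$ points of $\cA_0$, we find $\widetilde S\in\K(Z)[w]$ with $\widetilde S(b^Q,w)=(w+b)S_b(w)$ on $\cB_0$, such that $\theta_0\widetilde S$ is a polynomial of degree at most $2M$ in $Z$. Put $\widetilde T=(w+\psi)T_0+f\widetilde S$. Then
$$
\widetilde T(b^Q,w)=(w+b)^{r+1}(Y+b^P)^m,\qquad b\in\cB_0.
$$
Let $T_1(Z,w)$ and $T_2(Z,Y)$ be the coefficients in $\widetilde T$ of $Y^m$ and of $w^{r+1}$, respectively. They specialise to the two factors above. So they are monic of degrees $r+1$ and $m$, and $\widetilde T=T_1T_2$.

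The polynomial $T_1T_2-(w+\psi)T_0$ has bidegree at most $(r+1,m)$ and vanishes at all $(a,a^P)$, $a\in\cA_0$. It is therefore divisible by $\Gamma$. If $T_1(Z,-\psi)\ne0$, then $\Gamma(-\psi,Y)$, which has positive degree in $Y$, divides $T_2$ in $\K(Z)[Y]$. Their resultant vanishes, and specialising it gives $\Gamma(-b,-b^P)^m=0$ on $\cB_0$, contrary to~\eqref{eq:Off}. Hence $w+\psi$ divides $T_1$.

Thus $T=\widetilde T/(w+\psi)$ lies in $\K(Z)[w]$, is monic of degree $N$ and satisfies~\eqref{eq:T} on $\cB_0$. By Gauss's lemma, its primitive multiple in $\K[Z][w]$ divides $\theta_0\widetilde T$, and so has degree at most $2M$ in $Z$. It follows that
\begin{equation}
\label{eq:ODE}
(w+\psi)T'=NT.
\end{equation}
Also $T=T_0+fS$ for some $S\in\K(Z)[w]$ of degree less than $d$.

Suppose that $T$ has a pole at some $Z_0\in\K$. Its leading Laurent coefficient there is $fS_*$, where $S_*\in\K[w]$ is nonzero and $\deg S_*<d$. By~\eqref{eq:ODE},
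$$
(\lambda_0w+\lambda_1)(fS_*)'=N\lambda_0fS_*
$$
with $(\lambda_0,\lambda_1)\ne(0,0)$. So $fS_*$ has at most one simple root, whereas it has at least $\alpha-d\ge2$. Therefore $T\in\K[Z,w]$ and $\deg_ZT\le2M$. Lemma~\ref{lem:Subfield}(ii) with $E=M$ now gives a contradiction.
\end{proof}

\section{Decompositions of Arbitrary Multiplicative Subgroups}

We are ready to prove~\eqref{eq:Main}.

\begin{thm}
\label{thm:Main}
There is an absolute constant $C$ with the following property. Let $q$ be any prime power and let $\cG\subseteq\F_q^*$ be a subgroup which is not of subfield type. Then every nontrivial decomposition $\cG=\cA+\cB$ satisfies
$$
C^{-1}(\#\cG)^{1/2}\le\min\{\#\cA,\#\cB\}\le\max\{\#\cA,\#\cB\}\le C(\#\cG)^{1/2}.
$$
\end{thm}

\begin{proof}
The lower bound follows from the upper bound, as $\#\cA\#\cB\ge n$. If the upper bound fails for every $C$, then there is a sequence of such decompositions with $\#\cB/n^{1/2}\to\infty$. Since $\#\cB\le n$, we have $n\to\infty$. By Lemma~\ref{lem:Two}, eventually $\#\cA\ge3$, so we have an unbalanced sequence.

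Let $\delta$ be the minimum of $r(P)/P$ over the powers $P$ of $p$ with $p\le P\le\alpha$, and put $\delta=1$ if there are none. Along a subsequence, either $\delta$ is bounded away from zero or $\delta\to0$. These cases are excluded by Lemmas~\ref{lem:Dense} and~\ref{lem:Sparse}, respectively.
\end{proof}

\begin{thm}
\label{thm:Three}
There is an absolute constant $n_0$ such that, for any prime power $q$, a subgroup $\cG\subseteq\F_q^*$ with $\#\cG>n_0$ which is not of subfield type has no representation
$$
\cG=\cA+\cB+\cC,\qquad\#\cA,\#\cB,\#\cC\ge2.
$$
\end{thm}

\begin{proof}
By a result of Gyarmati, Matolcsi and Ruzsa~\cite{GMR}, any finite nonempty subsets of an abelian group satisfy
$$
\left(\#(\cA+\cB+\cC)\right)^2\le\#(\cA+\cB)\,\#(\cB+\cC)\,\#(\cA+\cC).
$$
Each set on the right is a summand in a nontrivial decomposition of $\cG$. So Theorem~\ref{thm:Main} gives $n^2\le C^3n^{3/2}$, that is, $n\le C^6$.
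\end{proof}

\section{Decompositions of Subgroups of Order at Most $c_0p^2$}

For these subgroups, Theorem~\ref{thm:Main} makes both summands small compared with $p$. This allows us to use the relations of Kalmynin~\cite{Kal}, in the form of the differential identities of Cochrane, Yip and Yoo~\cite{CYY}. The computation leading to~\eqref{eq:Quad} below is theirs; we include it because they work only in $\F_p$. They finish by using $n\mid p-1$, which is not available here, so we use one more local relation instead.

\begin{thm}
\label{thm:Small}
There is an absolute constant $c_0>0$ such that, for any power $q$ of a prime $p$, if a subgroup $\cG\subseteq\F_q^*$ with $\#\cG\le c_0p^2$ has a nontrivial decomposition, then $\#\cG=4$ or $\cG=\F_p^*$.
\end{thm}

\begin{proof}
Assume that $\cG\ne\F_p^*$, and now put $\alpha=\#\cA$ and $\beta=\#\cB$. If $c_0$ is small enough, then $p$ is as large as we wish, $\cG$ is not of subfield type, and $\alpha,\beta\le p/10$ by Theorem~\ref{thm:Main}.

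If $r(p)\le\alpha$, then Lemma~\ref{lem:Subfield}(i) applies with $Q=p$, $N=r(p)$ and $M\le(\beta+1)/10$, which is impossible. So $r(p)>\alpha$, and likewise $r(p)>\beta$.

Put $f=\prod_{a\in\cA}(x+a)$ and $g=\prod_{b\in\cB}(x-b)$. By~\eqref{eq:Lagr}, the polynomial
$$
\sum_{a\in\cA}c_a(x+a)^{n+\alpha-1}-1
$$
of~\cite{HP} has degree at most $n$ and is divisible by $g^\alpha$. Its coefficient of $x^n$ is $\binom{n+\alpha-1}{\alpha-1}$, which is nonzero as $r(p)>\alpha$. Hence $\alpha\beta=n$, and the polynomial is a constant multiple of $g^\alpha$. We expand it at $b\in\cB$ and use $\sum_ac_a/(x+a)=\pm1/f(x)$. For $1\le j\le4$, this gives the following equality of coefficients:
\begin{equation}
\label{eq:Local}
[\xi^j]\left(\frac{g(b+\xi)}{g'(b)\xi}\right)^{\alpha}
=\left(\prod_{i=1}^j\frac{n-i}{\alpha+i}\right)[\xi^j]\frac{f(b)}{f(b-\xi)}.
\end{equation}
By symmetry, the same holds at the roots of $f$ with $(f,\alpha)$ and $(g,\beta)$ interchanged. We repeatedly use that a polynomial of degree less than $\alpha+\beta$ which vanishes at all roots of $fg$ is zero. For $j=1$ this gives
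\begin{equation}
\label{eq:X}
\alpha(\alpha+1)fg''-2(n-1)f'g'+\beta(\beta+1)f''g=0.
\end{equation}

Since $\alpha\beta=n$, we have $\sum_{a,b}(a+b)^j=0$ for $0<j<n$. Translate $\cA$ and $\cB$ in opposite directions so that both have sum zero. Let $k$ be the least positive index for which a power sum of $\cA$ or $\cB$ is nonzero. Then $2\le k\le\alpha$ and $\beta\sum_aa^k+\alpha\sum_bb^k=0$. By Newton's identities,
$$
f=x^\alpha-(-1)^k\alpha\eta x^{\alpha-k}+\cdots,\qquad
g=x^\beta+\beta\eta x^{\beta-k}+\cdots
$$
with $\eta\ne0$. The coefficient of $x^{\alpha+\beta-k-2}$ in~\eqref{eq:X} is $nk\eta(\alpha-\beta)(k+3)$ for even $k$, and $nk\eta(\alpha+\beta+2)(k-1)$ for odd $k$. Therefore $\alpha=\beta$ and $n=\alpha^2$, and~\eqref{eq:X} becomes
\begin{equation}
\label{eq:X2}
\alpha(fg''+f''g)=2(\alpha-1)f'g'.
\end{equation}

Assume that $\alpha>2$. Write $F_i=f^{(i)}(b)/f(b)$ and $G_i=g^{(i+1)}(b)/g'(b)$. Then~\eqref{eq:X2} and its first two derivatives give
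\begin{equation}
\label{eq:FG}
\begin{gathered}
\alpha G_1=2(\alpha-1)F_1,\qquad\alpha G_2=(\alpha-2)(F_1G_1+F_2),\\
\alpha G_3+2(F_1G_2+F_3)=2(\alpha-2)F_2G_1.
\end{gathered}
\end{equation}
By the first of these relations, the case $j=2$ of~\eqref{eq:Local} reads
$$
4\alpha(\alpha+2)G_2=6(\alpha^3-\alpha-2)F_1G_1-12(\alpha-1)(\alpha^2-2)F_2.
$$
Adding $3(\alpha^2-3)$ times the second, we get $\kappa G_2=\lambda(F_1G_1-F_2)$, where
$$
\kappa=\alpha(3\alpha^2+4\alpha-1),\qquad\lambda=3(3\alpha^3-2\alpha^2-5\alpha+2).
$$
As before, this implies
\begin{equation}
\label{eq:Y}
\kappa(fg'''-f'''g)=\lambda(f'g''-f''g').
\end{equation}
Differentiating, we get $\kappa G_3=(\lambda-\kappa)(F_1G_2-F_3)$. Put $\tau_\pm=(\alpha\pm2)\kappa-\alpha\lambda$. Eliminating $F_1G_1$ and $G_3$ from~\eqref{eq:FG}, we find
\begin{gather*}
\tau_-G_2=-2(\alpha-2)\lambda F_2,\\
\tau_+(F_1G_2+F_3)=2(\alpha-2)\kappa F_2G_1-2\alpha(\lambda-\kappa)F_1G_2.
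\end{gather*}
Together with $\alpha G_1=2(\alpha-1)F_1$, these show that
$$
\tau_-\tau_+\left((\alpha-1)(f'g'''+f'''g')-2(\alpha-2)f''g''\right)
=24\alpha^2(\alpha-2)\kappa f''g''
$$
at the roots of $g$. By symmetry this holds at the roots of $f$, and so identically. The coefficient of $x^{2\alpha-4}$ on the left is zero. Hence $\kappa=0$, that is,
\begin{equation}
\label{eq:Quad}
3\alpha^2+4\alpha-1\equiv0\pmod p.
\end{equation}

Then $\lambda=12\alpha\ne0$ in $\K$, so~\eqref{eq:Y} gives $f'=g'$. By~\eqref{eq:X2}, the polynomial $h=(f+g)/2$ satisfies $(h/h')'=1/\alpha$, so it is the $\alpha$th power of a linear polynomial. The relation~\eqref{eq:Local} is preserved by affine changes of $x$ and by rescaling $f$ and $g$. We may therefore use it with
$$
f=x^\alpha+1,\qquad g=x^\alpha-1,\qquad b=1.
$$
For $j=4$ the two coefficients which appear in~\eqref{eq:Local} are
$$
\frac{\alpha(\alpha^2-1)(\alpha-2)(15\alpha^4-130\alpha^2+8\alpha+251)}{5760}
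\quad\text{and}\quad\frac{\alpha(2-\alpha^2)}{16}.
$$
Thus $\Pi(\alpha)\equiv0\pmod p$, where
\begin{align*}
\Pi(X)={}&(X+1)(X+3)(X+4)(15X^4-130X^2+8X+251)\\
&+360(X^2-2)^2(X^2-3).
\end{align*}
The primitive irreducible polynomial $3X^2+4X-1$ does not divide $\Pi$ in $\mathbb Z[X]$, because its value $19$ at $X=2$ does not divide $\Pi(2)=270$. So their resultant is a fixed nonzero integer. By~\eqref{eq:Quad} it is divisible by $p$, which is impossible for large $p$. Hence $\alpha=2$ and $n=4$.
\end{proof}

\section{Comments}

One expects that a sufficiently large subgroup which is not of subfield type has no nontrivial decomposition at all. We have not proved this. Theorems~\ref{thm:Main} and~\ref{thm:Small} reduce it to the case where $\#\cG>c_0p^2$ and both summands have order of magnitude $(\#\cG)^{1/2}$.

In that range the term $km(m+1)$ in Lemma~\ref{lem:Det} is no longer negligible. For prime fields, Cochrane~\cite{Coch} has recently passed the square root barrier: he shows that $\cA+\cB\subseteq\cG$ implies $\min\{\#\cA,\#\cB\}<10(\#\cG)^{2/5}$ for every proper subgroup $\cG$ of $\F_p^*$. It would be interesting to combine his construction with the arguments above.

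Finally, the proof of Theorem~\ref{thm:Main} proceeds along a sequence of counterexamples, and we have not computed values of $C$, $n_0$ or $c_0$.

\end{document}
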